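# A short proof of the non-Euclidean Erdős–Anning theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein extended the Erdős–Anning theorem on integer distances to strictly convex normed planes, complete Riemannian surfaces of finite genus, and convex surfaces. His proof develops the structure of additively weighted Voronoi diagrams in each setting. We prove all three theorems together, with their quantitative bounds, from one short lemma about the triangle inequality. The lemma also applies to collinear triples. This simplifies the diameter bounds and improves the bound for convex surfaces from $O(D^{4/3})$ to the optimal $O(D)$.

## 1. Introduction

An *integer distance set* is a set in which all distances are integers. Anning and Erdős [2] proved that such a set in the Euclidean plane is finite or collinear. Erdős's second proof [7] shows that $O(\delta^2)$ points have integer distances to the vertices of a triangle of diameter $\delta\ge1$. Solymosi [10] proved that a planar integer distance set of diameter $D$ has $O(D)$ points. Greenfeld, Iliopoulou and Peluse [8] improved this to $D^{O(1/\log\log D)}$ for non-collinear sets.

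Eppstein [5] treated three classes of spaces:

* planes with a strictly convex norm;
* complete Riemannian surfaces of finite Euler genus $g$, orientable or not;
* convex surfaces with their intrinsic distance.

A *convex surface* is the boundary of a closed convex set in $\mathbb R^3$, or the double of a closed convex set in $\mathbb R^2$. The set has nonempty interior and may be unbounded. All our spaces are connected, and we put $g=0$ for the first and third classes.

We write $|xy|$ for distance and $\#S$ for cardinality. A *segment* is a shortest curve, that is, an isometric copy of a compact interval.

**Theorem.** *Let $X$ belong to one of these three classes.*

**(a)** *If no segment contains all of $a_1,a_2,a_3$, then the number of points at integer distance from all three is at most*
$$(2g+2)\,(2|a_1a_2|+1)\,(2|a_1a_3|+1).$$

**(b)** *Every infinite integer distance set $S$ lies on a geodesic that is isometric to an interval of $\mathbb R$ and contains every segment joining two points of $S$. In a normed plane, $S$ is therefore collinear.*

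**(c)** *If an integer distance set $S$ of diameter $D$ contains three distinct points, collinear or not, at mutual distances at most $\delta$, then*
$$\#S\le(2g+2)(2\delta+1)^2+2D.$$

**(d)** *In the first and third classes, an integer distance set of diameter $D\ge1$ has at most $432D$ points.*

Taking $\delta=D$ in (c) gives $\#S=O((g+1)D^2)$. In particular, a set with all distances equal to $1$ has $O(g+1)$ points, which is Eppstein's bound for Guy's question on equilateral dimension.

### The previous proof

Eppstein [5] proved (a), the finite-or-geodesic alternative in (b), and the bound $O((g+1)D^2)$. He also proved $O(D)$ for normed planes and $O(D^{4/3})$ for convex surfaces, and asked for an improvement of the latter.

His proof of (a) for normed planes uses seven lemmas on weighted Voronoi cells. They treat star-shapedness, degenerate sites, cell interiors and intersections, and they end in a case analysis on the number of degenerate sites. This chain is then adapted to each of the other two classes. The geodesic alternative and the two subquadratic diameter bounds each have a separate argument.

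I know of no other proof in this generality. Eppstein's later proof by bicliques of tangent spheres [6] works in every dimension, but only in Euclidean and hyperbolic space.

### What is new

I keep Erdős's idea of sorting points by differences of distances, and Eppstein's use of a complete bipartite graph as the topological obstruction. Bounding the size of the set by means of a small triangle follows [10] and [5].

The new ingredient is Lemma 1. It treats the reference points and the points being counted *symmetrically*, and this symmetry handles all degenerate positions at once. What remains is the classical exchange of two crossing shortest paths, which goes back to Monge. No Voronoi diagrams are used, and one argument covers all three classes.

Lemma 1 has no general-position hypothesis. It therefore gives (b) directly, and it allows collinear triples in (c). Because of this, (d) needs only three points that are close together, which the pigeonhole principle supplies. Part (c) and the convex-surface case of (d) are, to my knowledge, new.

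## 2. Standard facts

Parts (a)–(c) use only three properties of $X$.

* **(G)** Any two points are joined by a segment.
* **(N)** Segments do not branch: if two segments share an initial piece of positive length, then one is an initial piece of the other.
* **(T)** The graph $K_{3,2g+3}$ does not embed in $X$.

In a strictly convex normed plane, segments are straight, so (G) and (N) are clear. On a complete Riemannian surface, (G) is the Hopf–Rinow theorem, and (N) is uniqueness for the geodesic equation.

By Alexandrov's classical theorem, a compact convex surface, including a doubled plane figure, is a topological sphere with a geodesic metric of nonnegative curvature. Segments in such a metric do not branch. See [1], [3, Chapter 10] and [9]. A failure of (G), (N) or (T) would involve only a bounded part of the surface, so the unbounded case follows by intersecting the convex set with a large ball.

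Property (T) is Euler's formula. As usual, a surface has Euler genus at most $g$ if each of its compact subsets embeds in a closed surface of Euler characteristic at least $2-g$. An embedding of $K_{3,m}$, $m\ge2$, in such a closed surface, with $f$ faces, satisfies
$$(m+3)-3m+f\ge2-g\qquad\text{and}\qquad 4f\le6m.$$
Hence $m\le2g+2$.

Say that $y$ is *between* $x$ and $z$ if $|xy|+|yz|=|xz|$. We will mostly use (N) in the following form.

> **(E)** Let $\sigma$ be a segment from $x$ to $y\ne x$. If $y$ is between $x$ and every point of a finite set $Z$, then $\sigma$ extends to a segment from $x$ that passes through every point of $Z$ at or after $y$.

Indeed, for each $z\in Z$, following $\sigma$ by a segment from $y$ to $z$ gives a segment. By (N), the longest of these contains the others.

## 3. The lemma

**Lemma 1.** *Let $A,B\subset X$ be finite, with $\#A\ge3$ and $\#B\ge2g+3$. Suppose that*
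$$|ab|+|a'b'|=|ab'|+|a'b|\qquad\text{for all }a,a'\in A,\ b,b'\in B.\tag{1}$$
*Then some segment passes through all of $A$ and then through all of $B$. (The last point of $A$ may be the first point of $B$.)*

*Proof.* Identity (1) says that $|ab|-|a'b|$ does not depend on $b$. So if $a'$ is between $a$ and one point of $B$, then it is between $a$ and every point of $B$. The same holds with the roles of $A$ and $B$ exchanged.

*Case 1: some segment starts in one of the two sets and contains two points of the other.* Here we use only that each set has at least two points. By symmetry, we may assume that there are distinct $a,a'\in A$ with $a'$ between $a$ and one point of $B$, and hence between $a$ and every point of $B$.

By (E), $B$ lies on a segment starting at $a$. Let $b$ and $b'$ be the first and last points of $B$ on it. Then $b$ is between $b'$ and $a$, and hence between $b'$ and every point of $A$. The subsegment from $b'$ to $b$ contains $B$, and by (E) it extends to pass through all of $A$. Its reverse is the required segment.

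*Case 2: there is no such segment.* In particular, $A$ and $B$ are disjoint. Choose a segment $[ab]$ for each $a\in A$ and $b\in B$. If $[ab]$ and $[a'b']$ share a point $x$, then
$$|ab'|+|a'b|\le\bigl(|ax|+|xb'|\bigr)+\bigl(|a'x|+|xb|\bigr)=|ab|+|a'b'|.$$
By (1), equality holds. Thus $x$ is between each of $a,a'$ and each of $b,b'$.

If $b\ne b'$, then $x=a$, since otherwise (E) would give a segment from $a$ through $x$ containing both $b$ and $b'$. For the same reason, $x=a'$. Symmetrically, if $a\ne a'$, then $x=b=b'$.

So distinct chosen segments meet only at a common endpoint. They form an embedded $K_{\#A,\#B}$, contradicting (T). ∎

## 4. Proof of (a), (b) and (c)

Fix a set $A$ of $r\ge3$ distinct points $a_1,\dots,a_r$. Sort the points $p$ at integer distance from every $a_i$ into *classes* according to the vector
$$\bigl(|pa_1|-|pa_i|\bigr)_{i=2}^{r}.$$
By the triangle inequality, there are at most $\prod_{i=2}^r(2|a_1a_i|+1)$ classes.

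Call a class *large* if it has more than $2g+2$ points. Every subset $B$ of a class satisfies (1), so Lemma 1 gives:

> **(∗)** If there is a large class, then $A$ lies on a segment, and the points $p$ of that class satisfy $|pa_1|-|pa_2|=\pm|a_1a_2|$.

**Proof of (a).** Take $A=\{a_1,a_2,a_3\}$. By (∗), no class is large. ∎

**Proof of (b).** Let $A\subset S$ be finite, with at least three points. Since $S$ is infinite, some class is large. By (∗), every finite subset of $S$ therefore lies on a segment.

Given distinct $x,y\in S$, apply this to a set of more than $|xy|+1$ points of $S$ that includes $x$ and $y$. These points have integer spacing, so the segment through them continues beyond $x$ or $y$. Say it passes through $z,x,y$ in this order, with $z\ne x$. Its piece from $z$ to $x$, followed by any segment from $x$ to $y$, is again a segment. By (N), there is only one segment from $x$ to $y$.

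Hence, for each finite nonempty $A\subset S$, the union of all segments joining points of $A$ is a single segment $\sigma_A$. Since $\sigma_{A\cup A'}$ contains both $\sigma_A$ and $\sigma_{A'}$, the union of all the $\sigma_A$ is isometric to an interval of $\mathbb R$. This is the required geodesic. ∎

**Proof of (c).** Let $A$ be the given triple. The classes that are not large contain at most $(2g+2)(2\delta+1)^2$ points in total.

If $p\in S$ is in a large class, then by (∗) either $a_2$ is between $a_1$ and $p$, or $a_1$ is between $a_2$ and $p$. By (E), any two points of the first kind lie on one segment starting at $a_1$. They therefore have different distances from $a_1$, and these distances belong to $\{1,\dots,D\}$. So there are at most $D$ points of the first kind, and likewise at most $D$ of the second. ∎

## 5. Proof of (d)

**Lemma 2.** *Let $S$ be a set of diameter at most $D$, where $D>0$, in a normed plane or on a convex surface. For every integer $k\ge5$, $S$ can be split into at most $6k^2$ parts of diameter at most $5D/k$.*

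*Proof.* In a normed plane, choose unit vectors $u,v$ that maximize $|\det(u,v)|$. By Cramer's rule, the coordinates of any vector $w$ in this basis have absolute value at most $\|w\|$. So $S$ lies in a parallelogram with sides $Du$ and $Dv$. Cut it into $k^2$ equal parallelograms, each of diameter at most $2D/k$.

For a doubled plane set, do this on each of its two sheets, which are isometric to subsets of the Euclidean plane.

Now let $S\subset\partial K$, with $K\subset\mathbb R^3$ closed and convex. Euclidean distances are at most surface distances, so $S$ lies in a cube of side $D$. Let $Q$ be the concentric parallel cube of side $3D$, and let $\pi$ be the nearest-point map onto the convex set $K\cap Q$. This map does not increase Euclidean distances [4], and it sends $\partial Q$ into $\partial(K\cap Q)$. Each $p\in S$ equals $\pi(p^*)$ for some $p^*\in\partial Q$: follow an outer normal of $K$ from $p$ until it meets $\partial Q$.

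Cut $\partial Q$ into $6k^2$ squares of side $3D/k$, and group the points $p$ according to a square containing $p^*$. If $p^*$ and $q^*$ lie in one square, then $\pi$ maps the straight segment $p^*q^*$ to a curve on $\partial(K\cap Q)$ from $p$ to $q$, of length at most
$$3\sqrt2\,D/k<5D/k\le D.$$
This curve is too short to reach $\partial Q$, so it lies on $\partial K$. Hence $|pq|\le5D/k$. ∎

**Proof of (d).** Apply Lemma 2 with $k=\lceil5\sqrt D\,\rceil\le6\sqrt D$. If every part has at most two points, then $\#S\le12k^2\le432D$. Otherwise, three points of $S$ have mutual distances at most $\sqrt D$, and (c) gives
$$\#S\le2(2\sqrt D+1)^2+2D\le20D.\qquad∎$$

The linear order in (d) is optimal, as $D+1$ points at unit spacing on a line show. Over the class of convex surfaces, it is optimal even for sets not contained in a geodesic. On a round sphere of circumference $4m$, the two poles together with $4m$ equally spaced points of the equator form an integer distance set with diameter $D=2m$ and $2D+2$ points.
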